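\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=70pt]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\K}{\mathbb{K}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\tilt}{\mathbf{Tilt}}
\newcommand{\zz}{\mathtt{Z}}
\newcommand{\T}{\mathtt{T}}
\newcommand{\M}{\mathtt{M}}
\newcommand{\pa}[3]{\langle #1|#2|#3\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\res}{res}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
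\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Quivers for $\SL_3$ tilting modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Tubbenhauer and Wedrich's description of tilting modules by a quiver with relations from $\SL_2$ to $\SL_3$. For the quantum group in characteristic zero, with $q^2$ of order at least three, we present the whole tilting category. In characteristic $p$ we present its part in the lowest $p^2$-alcove. The relations are explicit and quadratic, and the presentation lifts to the Witt vectors.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix an algebraically closed field $\K$ of characteristic $p$, where $p=\infty$ stands for characteristic zero. Tubbenhauer and Wedrich \cite{TW} described the tilting modules for $\SL_2$ by a quiver with relations. They pointed out that no such description was known for any group of higher rank, even for the quantum group in characteristic zero. This paper gives one for $\SL_3$.

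We treat three cases at once.
\begin{itemize}
\item[(Q)] Lusztig's quantum group at $q\in\K$, where $p=\infty$ and $q^2$ has finite order $\ell\geq3$.
\item[(A)] The algebraic group $\SL_3(\K)$, where $3\leq p<\infty$. We put $q=1$ and $\ell=p$.
\item[(M)] The quantum group at $q\in\K$, where $7\leq p<\infty$ and $q^2$ has finite order $\ell\geq3$.
\end{itemize}
Let $\theta$ be the highest root. We write $\tilt$ for the additive category generated by the indecomposable tilting modules $\T(\lambda)$ with $\langle\lambda+\rho,\theta^\vee\rangle<\ell p$. In case (Q) these are \emph{all} indecomposable tilting modules. By a \emph{block} we mean the set of such $\lambda$ in one orbit of the affine Weyl group.

\subsection*{The main result}

Definition \ref{def:Z} attaches to each block a quiver with quadratic relations. Let $\zz$ be the resulting algebra.

\begin{introtheorem}\label{thm:A}
For every block $\Gamma$, regular or singular, we have
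\[
\zz\;\cong\;{\textstyle\bigoplus_{\lambda,\mu\in\Gamma}}\Hom_{\tilt}\big(\T(\lambda),\T(\mu)\big),
\]
with the vertices going to the identity morphisms.
\end{introtheorem}

\begin{introcorollary}
Each block of $\tilt$ is equivalent to the category of finitely generated projective right modules over its algebra $\zz$.
\end{introcorollary}

The full statement is Theorem \ref{thm:main}. It also gives a basis of every hom space and proves that the regular blocks are Koszul. In case (A) it presents the same tilting modules over the Witt vectors of $\K$.

\subsection*{The algebra $\zz$ in a nutshell}

\begin{itemize}
\item \emph{Singular blocks.} The Steinberg blocks have no arrows. The quiver of any other singular block is glued from squares, one for each Weyl module. The squares commute up to sign, and a path of length two that is not closed vanishes unless it lies in a square. There are two relations among the closed paths at each vertex.
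\item \emph{Regular blocks.} There are two vertices $L(\mu)$ and $U(\mu)$ for each $\mu\in\Z_{\geq0}^2$. Away from the walls, $U(\mu)$ is joined to $L(\mu)$ and to the six $L(\nu)$ with $\nu$ adjacent to $\mu$ in the triangular lattice. Along the walls one family of arrows is removed and another is added.
\item \emph{One rule for all relations.} Each arrow has a value on each Weyl factor shared by its endpoints. This value is $\pm1$, $h$ or $\pm1/h$, where $h$ is the signed height of a reflecting line. The relations are the linear dependencies among the values of paths of length two, taken modulo constants for closed paths. Proposition \ref{prop:list} lists them.
\end{itemize}

\subsection*{A word about the proof of Theorem \ref{thm:A}}

As in \cite{TW}, we calculate in a semisimple deformation and then specialize. We use no formulas for projectors. Instead we record a morphism by its scalars on Weyl modules, and follow these scalars through the adjunctions of translation functors. This idea goes back to \cite{AJS}. It produces the arrows, and the basis theorem of \cite{AST} shows that they generate. Completeness of the relations is proved directly for singular blocks. For regular blocks we adapt the linearity argument for Rouquier complexes from \cite[Section 6]{EW}.

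\subsection*{Relations to other work}

In rank one the quiver was found in \cite{AT} for the complex quantum group, in \cite{TW} in characteristic $p$, and in \cite{STWZ} in the mixed case.

For $\SL_3$ the characters of the objects of $\tilt$ are known, see \cite{So1,So2} and \cite{Je,Pa}. We recover them along the way. On the level of morphisms, Ringel's appendix to \cite{BDM} treats a small truncation of one block for $p=3$, and Towers \cite{To} presents the singular blocks of the restricted enveloping algebra. Libedinsky and Patimo \cite{LP} give bases of the hom spaces between indecomposable objects of the Hecke category of type $\tilde A_2$. In characteristic zero, Koszulity is known from \cite{SVV}, so some quadratic presentation was known to exist. Our contribution is the explicit presentation and its validity in characteristic $p$.

\subsection*{Larger weights in characteristic $p$}

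The theorem of \cite{TW} has no bound on the weights, whereas Theorem \ref{thm:A} has one when $p<\infty$. We do not present the category beyond this bound. Section \ref{sec:end} explains why the quiver has to change there.

\section{The translation calculus}

\subsection{Alcove notions}

We use coordinates $(a,b)$ with respect to the fundamental weights, and place the weight $\lambda$ at $(\lambda+\rho)/\ell$. The lines on which $a$, $b$ or $a+b$ is an integer cut the plane into \emph{facets}: points, edges and alcoves. For a point $\nu=(a,b)\in\Z^2$ put $(\nu_1,\nu_2,\nu_3)=(a+b,b,0)$. The points adjacent to $\nu$ are the $\nu\pm\epsilon_i$, where
\[
\epsilon_1=(1,0),\qquad\epsilon_2=(-1,1),\qquad\epsilon_3=(0,-1).
\]
We call $\nu$ \emph{interior} if $a,b\geq1$. Its \emph{color} is $c(\nu)=a-b\bmod3$. The \emph{type} of an edge is the color missing from its endpoints.

The dominant edges and alcoves are the following, where the \emph{base point} $\nu=(a,b)$ runs through $\Z_{\geq0}^2$:
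\begin{itemize}
\item $X(\nu)=[\nu,\nu+(1,0)]$ for $b\geq1$, and $Y(\nu)=[\nu,\nu+(0,1)]$ for $a\geq1$;
\item $D(\nu)=[\nu+(1,0),\nu+(0,1)]$;
\item the alcoves $L(\nu)$ and $U(\nu)$ directly below and above $D(\nu)$.
\end{itemize}
The facets $X(\nu),Y(\nu),L(\nu)$ are \emph{even} and have \emph{rank} $2(a+b)$. The facets $D(\nu),U(\nu)$ are \emph{odd} and have rank $2(a+b)+1$. The facets that occur in $\tilt$ are called \emph{in range}. For edges and alcoves this means rank at most $2p-2$.

We label the weights of a block by their facets. Thus a block consists of all alcoves, all edges of one type, or all points of one color, in range. Everything said about the wall $a=0$ is understood to apply also to its mirror image under $(a,b)\mapsto(b,a)$.

Let $E^+$ and $E^-$ be the alcoves above and below an edge $E$, so that $\rk E^+=\rk E=\rk E^-+1$. For an alcove $A$, let $\alpha_s(A)\in\Z$ be the barycentric coordinate of the origin at the vertex of $A$ of color $s$. Then $\alpha_0+\alpha_1+\alpha_2=1$. If $A$ and $A'$ are separated by an edge $E$ of type $s$, and $r\neq s$, then
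\begin{equation}\label{eq:alpha}
\alpha_s(A')=-\alpha_s(A),\qquad\alpha_r(A')=\alpha_r(A)+\alpha_s(A).
\end{equation}
If $E$ is in range, then $0<|\alpha_s(A)|<p$.

\begin{definition}\label{def:supp}
The \emph{support} $\supp x$ of an edge $x$ and the \emph{degrees} $d_x(F)$ of its elements are given by the following table. Symbols that do not denote dominant edges are omitted.
\[
\begin{array}{l|l|l}
\text{degree }0\ (x\text{ itself})&\text{degree }1&\text{degree }2\\\hline
X(a,b),\ a\geq1&D(a-1,b)&Y(a,b-1)\\
Y(a,b),\ b\geq1&D(a,b-1)&X(a-1,b)\\
X(0,b)&D(0,b-2)&\\
Y(a,0)&D(a-2,0)&\\
D(a,b)&X(a-1,b+1),\ X(a,b-1),&D(a-1,b-1)\\
&Y(a+1,b-1),\ Y(a-1,b)&
\end{array}
\]
We put $\supp L(0,0)=\{L(0,0)\}$. Every other dominant alcove has the form $E^+$. Its support consists of the $F^+$, in degree $d_E(F)$, and the $F^-$, in degree $d_E(F)+1$, for $F\in\supp E$.

Two facets are \emph{joined} if one has degree one in the support of the other. A \emph{common facet} of several facets is an element of all their supports.
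\end{definition}

For interior $\nu$, the supports of $X(\nu)$ and $Y(\nu)$ are the \emph{tripods} $\{[\nu,\nu+\epsilon_i]\}$ and $\{[\nu,\nu-\epsilon_i]\}$. Both give the same support and degrees for $L(\nu)$, and this support consists of the six alcoves at $\nu$. For every $\mu$, the support of $D(\mu)$ consists of the dominant sides $[\mu+\epsilon_i,\mu-\epsilon_j]$, $i\neq j$, of the hexagon around $\mu$. We always have $d_x(F)\equiv\rk x-\rk F\bmod2$, and $\rk F<\rk x$ unless $F=x$.

\begin{lemma}\label{lem:square}
Each dominant edge $E$ lies in the supports of exactly four edges. These form a cycle of joined edges, the \emph{square} of $E$, along which $E$ has degrees $0,1,2,1$. Each even member of a square lies in the support of an odd member. Two distinct edges of the same type and parity have at most one common facet.
\end{lemma}

\begin{proof}
By the table, the squares are
\begin{gather*}
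X(a,b),\ D(a+1,b-1),\ Y(a+1,b),\ D(a,b+1)\quad\text{and its mirror image},\\
D(a,b),\ X(a+1,b),\ D(a+1,b+1),\ Y(a,b+1).
\end{gather*}
In the second line, $X(a+1,0)$ is to be read as $Y(a+2,0)$, and $Y(0,b+1)$ as $X(0,b+2)$. For the last claim, two tripods share at most one edge, and so do two hexagons whose centers have the same color. Moreover, $X(0,b)$ and $D(0,b-2)$ have no common endpoint.
\end{proof}

\subsection{Bookkeeping for morphisms}

We deform over a complete discrete valuation ring $\OO$ with uniformizer $t$, residue field $\K$ and fraction field $\F$. In case (Q) let $\OO=\K[[t]]$. Otherwise let $\OO=W(\K)$ and $t=p$. The quantum parameter is $v=1$ in case (A), and $v=q\exp(t/2\ell)$ otherwise. In case (M) the letter $q$ here means the Teichm\"uller lift.

We use the following standard facts, see \cite[II.6, II.7, II.E]{Ja} and, for quantum groups, \cite{An,Do,DPS}.
\begin{enumerate}[label=(F\arabic*)]
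\item Tilting modules lift uniquely to $\OO$ and are determined by their characters. Their hom spaces are free and commute with base change. Over $\F$ they are direct sums of the Weyl modules $\Delta(F)$, which are absolutely simple.
\item The Weyl factors of $\T(F)$ other than $\Delta(F)$ have smaller rank.
\item If $\nu$ is a point in range, then $\T(\nu)=\Delta(\nu)$.
\item Translation onto a facet sends a Weyl module to a Weyl module or to zero. Translation of $\Delta(F)$ out of $F$ has one Weyl factor for each facet of the target block whose closure contains $F$, the highest being a submodule.
\end{enumerate}
By (F3), blocks of points are semisimple, and we do not discuss them further. Modules are defined over $\OO$ until Section \ref{sec:complete}.

For a tilting module $M$ put $M_F=\Hom(\Delta(F)\otimes\F,M\otimes\F)$. A morphism $f\colon M\to N$ is determined by its \emph{entries} $f_F\colon M_F\to N_F$. The \emph{support} of $M$ is the set of $F$ with $M_F\neq0$. If $M_F$ is a line, let $\delta_M(F)$ be the least valuation of $(gf)_F$ for $f\colon\T(F)\to M$ and $g\colon M\to\T(F)$. We call $(f,g)$ \emph{optimal} if it attains this minimum. Note that $\delta_M(F)=0$ if and only if $\T(F)$ is a summand of $M$.

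\begin{lemma}\label{lem:basic}
Let $M$ and $N$ be tilting modules whose Weyl factors have multiplicity one.
\begin{enumerate}[label=(\alph*)]
\item Choose optimal $(f^M_F,g^M_F)$ and $(f^N_F,g^N_F)$ for all $F$ in both supports. Then the $f^N_Fg^M_F$ form a basis of $\Hom(M,N)$.
\item If $\phi\in\End(M)$ vanishes at all facets of larger rank than $F$, then $\phi_F$ has valuation at least $\delta_M(F)$.
\item Suppose that $M$ is a summand of $\Delta(\nu)\otimes T$, with $\nu$ a point in range and $T$ tilting. If $\phi\in\End(M)$ has exactly one non-zero entry, at an edge in range, then this entry has valuation at least two.
\end{enumerate}
\end{lemma}

\begin{proof}
Optimal morphisms are precisely the lifts of generators of $\Hom(\Delta(F),M)$ and $\Hom(M,\nabla(F))$. The basis theorem \cite[Theorem 3.1 and Remark 1]{AST} says that composites of such lifts form a basis over $\K$. Nakayama's lemma gives (a). By (F2) this basis is triangular with respect to rank, which gives (b).

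By Weyl's formula, the quantum dimension of $\Delta(\nu)$ has valuation three, and that of $\Delta(E)$ has valuation one for an edge $E$ in range. Since $\End(\Delta(\nu))=\OO$, taking the partial trace over $T$ shows that the quantum trace of $\phi$ lies in $t^3\OO$. This gives (c).
\end{proof}

Fix bases of the spaces $M_F$ and $N_F$. A \emph{pair $M\rightleftarrows N$ of degree $n$ with entries $(f;g)$} consists of morphisms $M\to N$ and $N\to M$ whose entries are $t^kf_F$ and $t^{n-k}g_F$, for one $k\in\Z$ independent of $F$. The value of $k$ will not matter. Lemma \ref{lem:basic}(a) has the following consequence.
\begin{equation}\label{eq:single}
\parbox{.85\textwidth}{If the supports of $M$ and $N$ meet only in $F$, then there is a pair of degree $\delta_M(F)+\delta_N(F)$ whose two entries are any prescribed units.}
\end{equation}

\subsection{Transposition}

\begin{lemma}\label{lem:central}
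\leavevmode
\begin{enumerate}[label=(\alph*)]
\item A tilting module supported on a tripod at $\nu$ has an endomorphism with entry $t\nu_i$ at $[\nu,\nu\pm\epsilon_i]$.
\item A tilting module supported on $\supp x$, for an alcove $x$, has an endomorphism with entries $t\alpha_s(A)$ for each color $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Regard the block as consisting of $\mathrm{GL}_3$-modules of one degree, and write $\lambda+\rho=(u_1,u_2,u_3)$. The Capelli elements act on $\Delta(\lambda)$ by the elementary symmetric polynomials in the $u_i$. Their quantum analogs act by those in the $v^{2u_i}$. Suppose that exactly one $u_i$ is congruent to a fixed integer $e$ modulo $\ell$, say $u_i=e+\ell n$. Hensel's lemma, applied in the commutative algebra generated by these central elements, gives an endomorphism with entries $u_i$, respectively $v^{2u_i}$.

We claim that there is an endomorphism with entries $tn$. In case (A) this is clear. Otherwise we have an endomorphism $1+\psi$ with entries $\exp(tn)$, and we take its logarithm. In case (Q) the series converges because $\psi$ is nilpotent modulo $t$. In case (M), note that $n$ takes at most three values on an orbit of the stabilizer of a point. Each support lies in two such orbits or has at most four elements. So $\psi$ has at most $6\leq p$ distinct entries, all in $p\OO$. Hence $\psi^p\in p\,\OO[\psi]$, and the logarithm converges in $\OO[\psi]$.

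In (a), $n$ differs from $\nu_i$ by a constant. In (b), let $(e_1,e_2,e_3)$ be the shifted weight in $L(0,0)$. The shifted weight in $A$ is a permutation of $(e_j+\ell n_j)_j$, and then $\alpha_1(A)=n_2-n_1$ and $\alpha_2(A)=n_3-n_2$.
\end{proof}

Fix a block of alcoves and, for each $s$, a block of edges of type $s$. Let $\res=\res_s$ and $\ind=\ind_s$ be the translation functors onto and out of the edges. They are biadjoint. For each $E$ choose an isomorphism
\begin{equation}\label{eq:gauge}
\ind\Delta(E)\otimes\F\cong\big(\Delta(E^+)\oplus\Delta(E^-)\big)\otimes\F.
\end{equation}
It identifies $(\ind N)_{E^\pm}$ with $N_E$. By the adjunction $\ind\dashv\res$, it also identifies $(\res M)_E$ with $M_{E^+}\oplus M_{E^-}$. Entries of morphisms to or from $\res M$ are therefore indexed by alcoves.

\begin{lemma}[Transposition]\label{lem:transp}
Let $N$ be supported on $\supp x$ for an edge $x$ of type $s$ in range. Pairs $\ind N\rightleftarrows M$ of degree $n$ with entries $(f_A;g_A)$ correspond bijectively to pairs $N\rightleftarrows\res M$ of degree $n-1$ with entries $\big(f_A;\,g_A/\alpha_s(A)\big)$.
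\end{lemma}

\begin{proof}
The adjunction $\ind\dashv\res$ preserves entries by our identifications. Its unit $\eta$ is the diagonal and its counit is the projection. Take the other adjunction from the pivotal structure. Its unit is $\gamma(A)$ times the inclusion of $M_A$, for some scalar $\gamma(A)$. By the triangle identity, its counit $\varepsilon'$ has entries $1/\gamma(A)$.

Let $E$ be the side of $A$ of type $s$. The composite $M\to\ind\res M\to M$ is a partial trace of the projection that defines $\res$. So $\gamma(A)$ is the ratio of the quantum dimensions of $\Delta(E)$ and $\Delta(A)$. It has valuation one if $E$ is in range.

For $\phi\in\End(\ind N)$ put $\tau(\phi)=\varepsilon'\circ\res\phi\circ\eta$. Choose $r\neq s$. By Lemma \ref{lem:central} we can form the endomorphism
\[
w=t(\alpha_r+\alpha_s)\circ\ind\tau(1)-\ind\tau(t\alpha_r)
\]
of $\ind N$. By \eqref{eq:alpha} its entries are the units $t\alpha_s(A)/\gamma(A)$, so it is invertible. The bijection $g\mapsto\varepsilon'\circ\res(w^{-1}g)$ divides the entry at $A$ by $t\alpha_s(A)$.
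\end{proof}

\section{The quiver algebra}

\subsection{Generators and relations}

Let $\Gamma$ be a \emph{saturated} subset of a block of edges or alcoves, meaning that $\supp x\subset\Gamma$ for all $x\in\Gamma$. The whole block is an example. The quiver $Q_\Gamma$ has vertex set $\Gamma$ and one arrow in each direction between joined facets. Every arrow connects an even and an odd facet.

The arrows between edges are called \emph{thin}. So are their \emph{lifts}, the arrows between $E^+$ and $F^+$ for joined edges $E$ and $F$. The remaining arrows are \emph{thick}. They are
\[
L(\mu)\rightleftarrows U(\mu),\qquad L(0,b+1)\rightleftarrows U(0,b),\qquad L(a+1,0)\rightleftarrows U(a,0).
\]

We need two functions on supports. For an even edge $x$, let $\sigma_x(F)=-1$ if the base point of $x$ is not interior and $F\neq x$. Let $\sigma_x(F)=1$ otherwise. For an odd edge put
\[
h_{D(\mu)}\big([\mu+\epsilon_i,\mu-\epsilon_j]\big)=1+\mu_i-\mu_j.
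\]
This is the value of $\alpha_{c(\mu)}$ on the alcove spanned by $\mu$ and the given side. For alcoves put $\sigma_{E^+}(F^\pm)=\sigma_E(F)$, $h_{E^+}(F^\pm)=h_E(F)$ and $\sigma_{L(0,0)}=1$. In range, all these numbers are units in $\Z_{(p)}$, which we read as $\Q$ if $p=\infty$.

\begin{definition}\label{def:Z}
Let $x$ be even and joined to $z$. The \emph{values} of the two arrows at a common facet $F$ are
\begin{equation}\label{eq:values}
\begin{array}{c|cc}
&m_F(x\to z)&m_F(z\to x)\\\hline
\text{thin}&1&\sigma_x(F)/h_z(F)\\
\text{thick}&h_z(F)&\sigma_x(F)
\end{array}
\end{equation}
and their values at all other facets are zero. We extend $m_F$ multiplicatively to paths and then linearly. The constant path $e_x$ has value one on $\supp x$ and zero elsewhere.

The algebra $\zz_\Gamma$ is the quotient of $\K Q_\Gamma$ by all linear combinations $R$ of paths of length two, from one vertex $x$ to one vertex $y$, such that
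\begin{itemize}
\item $x\neq y$ and $m_F(R)=0$ for all $F$, or
\item $x=y$ and $m_F(R)$ is the same number $c(R)$ for all $F\in\supp x$.
\end{itemize}
In the first case we put $c(R)=0$.
\end{definition}

For $F\in\supp x$ choose a path $\pi_{x,F}$ of length $d_x(F)$ from $F$ to $x$. We require that its vertices have increasing rank, lie in $\supp x$, and contain $F$ in their supports. For edges such a path exists by Lemma \ref{lem:square}. For alcoves we lift such a path, and precede it by the arrow $F^-\to F^+$ if it is to start at $F^-$. We write $\pi^*$ for the reverse of a path $\pi$, and compose paths from right to left.

\begin{theorem}[Generators and relations]\label{thm:main}
There is an isomorphism
\[
\zz_\Gamma\xrightarrow{\ \cong\ }\Lambda_\Gamma:={\textstyle\bigoplus_{x,y\in\Gamma}}\Hom_{\tilt}\big(\T(x),\T(y)\big)
\]
that sends $e_x$ to the identity of $\T(x)$. Moreover:

\noindent\emph{(Basis)} The paths $\pi_{y,F}\pi_{x,F}^*$, for the common facets $F$ of $x$ and $y$, form a basis of $e_y\zz_\Gamma e_x$.

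\noindent\emph{(Koszul)} If $\Gamma$ is a finite set of alcoves, then $\zz_\Gamma$ is Koszul.

\noindent\emph{(Lift)} Over $\OO$, the corresponding algebra of morphisms is the quotient of $\OO Q_\Gamma$ by the relations $R=c(R)\,t\,e_x$. Here $R$ is as in Definition \ref{def:Z}, with coefficients in $\Z_{(p)}$.
\end{theorem}

We now spell out the relations. Write $\pa yzx$ for the path $x\to z\to y$, and call it a \emph{loop} if $x=y$.

\begin{proposition}\label{prop:list}
For a whole block and $p=\infty$, the relations of Definition \ref{def:Z} are spanned by the following ones and their mirror images.
\begin{enumerate}[label=(\arabic*)]
\item \emph{Vanishing.} We have $\pa yzx=0$ if $x,y,z$ have no common facet.

\item \emph{Commutativity.} Consider two paths $\pa yzx$ and $\pa y{z'}x$ with $x\neq y$, containing $k$ and $k'$ thick arrows. Let $F$ be a common facet of $x,y,z,z'$. Then
\begin{align*}
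h_z(F)^{1-k}\pa yzx&=h_{z'}(F)^{1-k'}\pa y{z'}x&&\text{if $x,y$ are even},\\
\sigma_z(F)\pa yzx&=\sigma_{z'}(F)\pa y{z'}x&&\text{if $x,y$ are odd, with base points of one color}.
\end{align*}

\item \emph{Even loops.} For an even edge $x$, the element
\[
\omega_x=\Big({\textstyle\prod_{F\in\supp x\cap\supp z}}\,h_z(F)\Big)\pa xzx
\]
is the same for all $z$ joined to $x$. Also $\omega_{X(0,1)}=0$.

\item \emph{Odd loops.} Let $\zeta_i^+$ and $\zeta_i^-$ be the loops at $D(\mu)$, $\mu=(a,b)$, through $X(\mu+\epsilon_i)$ and $Y(\mu-\epsilon_i)$, or zero if there is no such edge. There are two exceptions. If $a=0$, then $\zeta_3^-$ is minus the loop through $X(0,b+2)$. If $b=0$, then $\zeta_1^+$ is minus the loop through $Y(a+2,0)$. We have
\[
{\textstyle\sum_i}\,\zeta_i^+={\textstyle\sum_i}\,\zeta_i^-,\qquad
{\textstyle\sum_i}\,(\mu_i+1)\zeta_i^+={\textstyle\sum_i}\,\mu_i\zeta_i^-.
\]
\end{enumerate}
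For alcoves we impose \emph{(1)}, \emph{(2)}, the lifts of \emph{(3)} and \emph{(4)}, and two more families. In these, $[\nu]$ denotes $\pa{U(\mu')}{L(\nu)}{U(\mu)}$, or zero if there is no such path.
\begin{enumerate}[label=(\arabic*),start=5]
\item \emph{Thick loops.} The sum of the thick loops at $L(\nu)$ is $-\omega_{X(\nu)}-\omega_{Y(\nu)}$ if $\nu$ is interior, $3\omega_{X(\nu)}$ if $\nu=(0,b)$ with $b\geq1$, and zero if $\nu=(0,0)$. For $\mu=\mu'=(0,b)$ we have
\[
[0,b]+[0,b+1]+(b+1)^2[0,b+2]+(b-1)^2[0,b-1]=0.
\]

\item \emph{Adjacency.} Along the wall we have
\[
\begin{array}{l|l}
\{\mu,\mu'\}&\text{relations}\\\hline
\{(0,b),(0,b+1)\}&[0,b]+[0,b+1]=(b+1)[1,b],\quad[0,b]-[0,b+2]=[1,b]\\
\{(0,b),(0,b+2)\}&[0,b+1]=[0,b+2]\\
\{(0,b),(1,b)\},\ b\geq1&[0,b+1]-[1,b]=(b-1)[1,b-1]\\
\{(0,b),(1,b-1)\},\ b\geq1&[0,b]+[1,b-1]=(b+1)[1,b].
\end{array}
\]
If $\mu$ and $\mu'$ are interior and span an edge $E$, and $\kappa,\kappa'$ are the two points adjacent to both, then
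\[
[\mu]+[\mu']=\big(1-h_{D(\kappa)}(E)\big)[\kappa]+\big(1-h_{D(\kappa')}(E)\big)[\kappa'].
\]
\end{enumerate}
For general $\Gamma$ and $p$, the relations are obtained by intersecting the $\Q$-span of this list with $\Z_{(p)}Q_\Gamma$ and extending scalars to $\K$.
\end{proposition}

\begin{example}
Let $p\geq5$. The edges $w=D(0,0)$, $x=X(0,2)$, $y=Y(2,0)$ and $z=D(1,1)$ form a saturated set whose quiver is one square. Both loops at $w$ vanish. The other relations are
\begin{gather*}
\pa xwx=-2\pa xzx,\qquad\pa ywy=-2\pa yzy,\\
\pa ywx=-\pa yzx,\qquad\pa zxw=\pa zyw,
\end{gather*}
and their reverses. The algebra has dimension $25$.
\end{example}

\subsection{Construction of the arrows}

\begin{proposition}\label{prop:arrows}
For $x$ in range, $\T(x)$ has support $\supp x$ with all multiplicities one, and $\delta_{\T(x)}(F)\geq d_x(F)$. There are bases such that any two joined facets have a pair of degree one with entries \eqref{eq:values}. We have $\ind\T(E)\cong\T(E^+)$, and $\ind$ sends arrows to their lifts.
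\end{proposition}

\begin{proof}
We construct tilting modules $\M(x)$ with these supports, and show in Steps 5 and 6 that they are indecomposable. We start with $\M(L(0,0))=\Delta(L(0,0))$, and always put
\[
\M(E^+)=\ind\M(E),\qquad\M(D(\mu))=\res_{c(\mu)}\M(L(\mu)).
\]
The first module inherits its basis. So does the second, except that the vector coming from an alcove $A$ is multiplied by $\sigma_{L(\mu)}(A)$. Thin arrows between alcoves are defined by applying $\ind$.

Transposing the identity of $\M(D(\mu))$ gives a pair $\M(U(\mu))\rightleftarrows\M(L(\mu))$ of degree one with entries $(\sigma_{L(\mu)};\sigma_{L(\mu)}\alpha_{c(\mu)})$. The sign is $-1$ exactly on the alcoves outside the hexagon around $\mu$. So the second entry is $h_{U(\mu)}$, as required. It remains to treat the even edges.

\medskip
\emph{Step 1: tripods.} Let $x=X(\nu)$ or $Y(\nu)$ with $\nu$ interior, and let $\M(x)$ be the translate of $\Delta(\nu)$ to the block of $x$. Its support is the tripod. We claim that $\delta_{\M(x)}=d_x$.

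Let $\xi$ be the endomorphism of Lemma \ref{lem:central}(a). The differences $\nu_i-\nu_j$ are units. Lemma \ref{lem:basic}(b), applied to the product of the $\xi-\xi_{F'}$ over the edges $F'$ of larger rank than $F$, gives $\delta_{\M(x)}(F)\leq d_x(F)$. The basis element of $\End(\M(x))$ belonging to the lowest edge has only one non-zero entry. So Lemma \ref{lem:basic}(c) gives equality at that edge. It also shows that no summand has a single Weyl factor. Hence $\M(x)$ is indecomposable, which gives equality at the middle edge.

\medskip
\emph{Step 2: compatible bases.} For interior $\nu$, the modules $\ind\M(X(\nu))$ and $\ind\M(Y(\nu))$ have the same character. Fix an isomorphism between them. We need bases of the two tripods that induce the same basis of $\M(L(\nu))$.

A basis vector at one edge at $\nu$ determines one at the next alcove, then one at the next edge, and so on. After a full turn we get a multiple of the original vector. We make this multiple equal to one by rescaling \eqref{eq:gauge} for $E=X(\nu)$ on the summand $\Delta(E^+)$. This affects only the points $\nu$ and $\nu+(1,0)$. So it can be done for all $\nu=(a,b)$ by induction on $a$.

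\medskip
\emph{Step 3: interior arrows.} Let $\mu$ and $\nu$ be adjacent interior points. There is a tripod at each of them that contains $[\mu,\nu]$. This is the only common edge of the two tripods, and its two degrees add up to two. By \eqref{eq:single} and Step 1 they have a pair of degree two with entries $(1;1)$.

Apply $\ind$ to get a pair $\M(L(\nu))\rightleftarrows\M(L(\mu))$ with all entries one. Now write $\M(L(\nu))=\ind\M(x)$, where $x\in\{X(\nu),Y(\nu)\}$ has type $c(\mu)$, and transpose. The result is a pair $\M(x)\rightleftarrows\M(D(\mu))$ of degree one with entries $(1;1/h_{D(\mu)})$.

\medskip
\emph{Step 4: the wall.} Write $X_b,D_b,L_b,U_b$ for the facets with base point $(0,b)$. Put $\M(X_1)=\res_1\M(U_0)$. Its identity transposes to the thick pair between $L_1$ and $U_0$, with entries $(1;1)$. For $b\geq2$ we construct $\M(X_b)$ by induction, together with a pair of degree one
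\begin{equation}\label{eq:W}
\M(X_b)\rightleftarrows\M(D(1,b-1)),\qquad\big(1,1;\tfrac1b,\tfrac1{b-1}\big)\text{ on }(X_b,D_{b-2}).
\end{equation}
Let $1\leq b\leq p-2$, and suppose that $\M(X_b)$ has been constructed. Let $s=c(0,b)$ and $r=c(1,b)$, and let $u$ be the third color. The barycentric coordinates on $\supp U_b$ are
\[
\begin{array}{c|cccccc}
&U_b&L_b&L(1,b-1)&U_{b-1}&L_{b-1}&U_{b-2}\\\hline
\alpha_s&-b-1&b+1&-1&1&1-b&b-1\\
\alpha_r&b+1&0&1-b&-b&b&1\\
\alpha_u&1&-b&b+1&b&0&1-b
\end{array}
\]

By (F2), Step 1 and \eqref{eq:single}, there is a pair $\M(Y(1,b))\rightleftarrows\M(X_b)$ of degree two with entries $(1;1)$. Applying $\ind_u$ and transposing in type $s$, we get a pair of degree one
\begin{equation}\label{eq:W1}
\M(X(1,b))\rightleftarrows\M(D_b),\qquad\big(1,1;\tfrac1{b+1},1\big)\text{ on }(D_b,Y(1,b-1)).
\end{equation}

Suppose that $b\geq2$. Then \eqref{eq:W} transposes in type $u$ to a pair $\M(L_b)\rightleftarrows\M(L(1,b-1))$ of degree two, with entries $(1,1;1,-1)$ on $(U_{b-1},U_{b-2})$. Exchange the two sides and transpose in type $s$. Remembering the sign in the basis of $\M(D_b)$, we get a pair of degree one
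\begin{equation}\label{eq:W2}
\M(Y(1,b-1))\rightleftarrows\M(D_b),\qquad\big(1,1;1,-\tfrac1{b-1}\big)\text{ on }(Y(1,b-1),X_{b-1}).
\end{equation}
Apply $\ind_s$ and transpose in type $r$. This gives a pair $\M(X(1,b-1))\rightleftarrows\res_r\M(U_b)$ of degree zero. Its entries on $(L(1,b-1),U_{b-1},L_{b-1},U_{b-2})$ are
\[
\Big(1,1,1,1;\ -\tfrac1{b-1},-\tfrac1b,-\tfrac1{b(b-1)},-\tfrac1{b-1}\Big).
\]
The two middle alcoves belong to the same edge $D_{b-1}$. Since $\frac1b+\frac1{b(b-1)}=\frac1{b-1}$, the composite on $\M(X(1,b-1))$ is the unit $-\frac1{b-1}$. So this module splits off.

Let $\M(X_{b+1})$ be the kernel of the map onto it. Its support is $\{X_{b+1},D_{b-1}\}$. In a suitable basis, its inclusion and projection have entries
\begin{equation}\label{eq:W3}
\Big(b+1,1,1-b;\ \tfrac1{b+1},\tfrac1b,-\tfrac1b\Big)\text{ on }(U_b,U_{b-1},L_{b-1}).
\end{equation}
For $b=1$ we take $\M(X_2)=\res_r\M(U_1)$, and use \eqref{eq:W3} without the entries at $L_0$.

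Transposing \eqref{eq:W3} gives a pair $\M(L_{b+1})\rightleftarrows\M(U_b)$ of degree one with entries
\[
(b+1,1,1-b;\ 1,-1,-1)=(h_{U_b};\sigma_{L_{b+1}}).
\]
These are the thick arrows. Finally, apply $\res_r\ind_s$ to \eqref{eq:W1} and compose with \eqref{eq:W3}. As $L_{b-1}\notin\supp L(1,b)$, the result is \eqref{eq:W} for $b+1$. This completes the induction. The entries of \eqref{eq:W}, \eqref{eq:W1} and \eqref{eq:W2} agree with \eqref{eq:values}.

\medskip
\emph{Step 5: indecomposability for edges, and the last arrows.} For interior $\mu$, Lemma \ref{lem:basic}(c) gives $\delta\geq2$ at the lowest edge of $\M(D(\mu))$, as in Step 1.

Now let $e$ be an idempotent of $\M(x)$, where $x$ is an edge whose support is not a tripod. Consider one of the pairs $N\rightleftarrows\M(x)$ of degree one found above, with $N$ a tripod or $\M(D(1,b-1))$. The supports meet in two edges, and $e$ has the same entry at both. Otherwise the composite $N\to\M(x)\xrightarrow{e}\M(x)\to N$ would contradict Lemma \ref{lem:basic}(c). These equalities connect all of $\supp x$, apart from the lowest edge of $\supp D(1,1)$, where we know that $\delta>0$. Hence $\M(x)=\T(x)$ and $\delta_{\T(x)}\geq d_x$ for all edges $x$.

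Up to symmetry, the arrows still missing are
\[
X_b\rightleftarrows D_{b-2}\quad\text{and}\quad D_b\rightleftarrows X_{b-1}\quad(b\geq2),\qquad D_1\rightleftarrows Y(1,0).
\]
In each case the second facet $F$ is the only common one. By \eqref{eq:single} it suffices to show that $\delta(F)\leq1$ in the first module. Let $\phi$ be the endomorphism of $\T(X_b)$ obtained by composing the pair \eqref{eq:W}. Let $\phi_1$ and $\phi_2$ be those of $\T(D_b)$ obtained from \eqref{eq:W1} and \eqref{eq:W2}. In the three cases, the endomorphisms
\[
\phi-\tfrac tb,\qquad t-(b+1)\phi_1+b\phi_2,\qquad\phi_1-\tfrac t2
\]
vanish away from $F$. Their entries at $F$ are $\frac t{b(b-1)}$, $-\frac t{b-1}$ and $\frac t2$. So Lemma \ref{lem:basic}(b) applies.

\medskip
\emph{Step 6: alcoves.} Let $N=\T(E)$, with $E$ of type $s$, and let $F\in\supp E$. We show that
\[
\delta_{\ind N}(F^-)\geq\delta_N(F)+1,\qquad\delta_{\ind N}(F^+)\geq\delta_N(F).
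\]
These inequalities imply that $\ind N$ is indecomposable, and they finish the proof.

By (F2), the only summand of $\res\T(F^-)$ whose support contains $F$ is one copy of $\T(F)$. Transposing morphisms between $\ind N$ and $\T(F^-)$ divides the entry of their composite by $t\alpha_s(F^-)$. This gives the first inequality.

For the second, note that $\T(F^+)$ is a summand of $\ind\T(F)$. A morphism $f\colon\ind\T(F)\to\ind N$ transposes to a morphism $\T(F)\to\res\ind N$. For $r\neq s$, the endomorphism $t\alpha_r(F^-)-t\alpha_r$ of $\ind N$ transposes to a morphism $\res\ind N\to N$. By \eqref{eq:alpha} the latter has entry $1$ at $F^+$ and $0$ at $F^-$. The composite $\T(F)\to N$ therefore has entry $f_{F^+}$ at $F$. The same holds with $N$ and $\T(F)$ exchanged, and the inequality follows.
\end{proof}

\subsection{Morphisms between tilting modules: the linear structure}

\begin{proposition}\label{prop:linear}
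The paths $\beta_F=\pi_{y,F}\pi_{x,F}^*$ form a basis of $\Hom(\T(x),\T(y))$ over $\OO$ and over $\K$. The algebra $\Lambda_\Gamma$ is graded by path length, and reversal of paths is an anti-automorphism of it. The relations in \emph{(Lift)} hold. The resulting surjection $\zz_\Gamma\to\Lambda_\Gamma$ is bijective in degrees at most two.
\end{proposition}

\begin{proof}
The entry of $\pi_{x,F}^*\pi_{x,F}$ at $F$ has valuation $d_x(F)$. By Proposition \ref{prop:arrows}, this means that $\delta_{\T(x)}(F)=d_x(F)$ and that $(\pi_{x,F},\pi_{x,F}^*)$ is optimal. Lemma \ref{lem:basic}(a) gives the basis.

Next we fix the powers of $t$. The line $\T(x)_F$ contains two lattices that are respected by all morphisms. The first, $P_x$, consists of the entries of the morphisms $\T(F)\to\T(x)$. The second is dual to the entries of the morphisms $\T(x)\to\T(F)$, and equals $t^{-d_x(F)}P_x$. Multiply the basis vector of $\T(x)_F$ by a power of $t$ so that it generates $P_x$.

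An arrow $x\to y$ and its reverse now have entries $t^im_F(x\to y)$ and $t^{1-i}m_F(y\to x)$ at $F$, for some $i$. The two lattices show that $i$ and $i+d_y(F)-d_x(F)$ both lie in $\{0,1\}$. Since $d_y(F)-d_x(F)$ is odd, we get $2i=1+d_x(F)-d_y(F)$. Hence a path $\pi$ of length $n$ from $x$ to $y$ has entries
\begin{equation}\label{eq:entry}
m_F(\pi)\,t^{(n+d_x(F)-d_y(F))/2}.
\end{equation}
This proves the relations in (Lift).

The matrix $(m_{F'}(\beta_F))$ is triangular and invertible over $\Z_{(p)}$. So $m(\pi)=\sum_Fc_F\,m(\beta_F)$ for unique $c_F\in\Z_{(p)}$. Let $n_F$ be the length of $\beta_F$. By \eqref{eq:entry},
\[
\pi={\textstyle\sum_F}\,c_F\,t^{(n-n_F)/2}\beta_F.
\]
In case (Q) the coefficients lie in $\K[[t]]$, so $c_F=0$ whenever $n_F>n$. The $c_F$ are the same rational numbers in all three cases, so this vanishing always holds. Over $\K$ we obtain $\pi=\sum_{n_F=n}c_F\beta_F$, which proves that $\Lambda_\Gamma$ is graded.

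For $n=2$ it follows that a combination of paths vanishes in $\Lambda_\Gamma$ exactly when its values lie in the span of the values of the constant path from $x$ to $y$, if there is one. This is the condition of Definition \ref{def:Z}.

Finally, put $w_x=\sigma_x$ for even $x$ and $w_x=1/h_x$ for odd $x$. By \eqref{eq:values} we have $m_F(\pi^*)=m_F(\pi)w_y(F)/w_x(F)$. So $\pi$ and $\pi^*$ have the same coefficients $c_F$, which gives the anti-automorphism.
\end{proof}

\subsection{Morphisms between tilting modules: the algebra structure}

\begin{proof}[Proof of Proposition \ref{prop:list}]
The relations form the kernel of the expansion in the paths $\beta_F$ of length two. This expansion is a surjection of free $\Z_{(p)}$-modules, which proves the last sentence of the proposition. So we work over $\Q$ with a whole block. Relation (1) is clear. We go through the possible endpoints $x$ and $y$.

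\medskip
\emph{Distinct even facets, or distinct odd facets with base points of one color.} In both cases there is at most one $\beta_F$ of length two. For edges this follows from Lemma \ref{lem:square}. Two such alcoves have at most two common facets. If there are two, they are $E^+$ and $E^-$ for a common edge $E$ of two edges lifting to $x$ and $y$, and the lengths differ by two. The only exception is $\{L_b,L(1,b-1)\}$ and its mirror image, where $U_{b-1}$ and $U_{b-2}$ give the lengths two and four.

So all non-zero paths of length two from $x$ to $y$ are proportional, and their values at one facet give the ratios in (2). For odd $x$ and $y$ we use here that these paths are thin. Indeed, the color of the base point of a thick neighbor of $L(\nu)$ occurs for no other neighbor.

\medskip
\emph{Loops at even facets.} Let $\nu$ be interior. The expression for $\omega_{X(\nu)}$ through $D(\nu-\epsilon_j)$ has value $\nu_j-\nu_i$ at $[\nu,\nu+\epsilon_i]$. The expression for $\omega_{Y(\nu)}$ through $D(\nu+\epsilon_j)$ has value $\nu_i-\nu_j$ at $[\nu,\nu-\epsilon_i]$. Changing $j$ adds a constant. The thick loop at $L(\nu)$ has value $1+\nu_i-\nu_j$ at the alcove with vertices $\nu,\nu+\epsilon_i,\nu-\epsilon_j$. This gives (3) and (5) at $\nu$.

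On $(X_b,D_{b-2})$, the three expressions for $\omega_{X_b}$ have values $(1-b,-b)$, $(1,0)$ and $(0,-1)$. They agree modulo constants. On $(L_b,U_{b-1},U_{b-2},L_{b-2})$, the thick loops at $L_b$ have values $(b+1,1,b-1,0)$ and $(0,b,-1,b-2)$. Their sum is $(3,3,0,0)$ modulo constants. For $b\leq1$ we omit the missing facets and loops, and the expressions in (3) and (5) become constant.

\medskip
\emph{Loops at odd facets.} The value of $\sum c_i\zeta_i^++\sum c_j'\zeta_j^-$ at $[\mu+\epsilon_i,\mu-\epsilon_j]$ is
\[
(c_i+c_j')/(1+\mu_i-\mu_j).
\]
The only exception is $(i,j)=(3,1)$. There $c_1'$ is replaced by $-c_2$ if $a=1$, and $c_3$ is replaced by $-c_2'$ if $b=1$. The two relations in (4) satisfy $c_i+c_j'=C(1+\mu_i-\mu_j)$ for all $i,j$, with $C=0$ and $C=1$. So the replacements change nothing, and the value is the constant $C$.

List $\supp U_b$ as in Step 4. The thick loops at $U_b$ have values $(0,b+1,0,1,0,b-1)$ and $(b+1,0,0,-1,b-1,0)$. The loop through $L_{b+2}$ has value $-\frac1{b+1}$ on the first two alcoves and vanishes elsewhere. The loop through $L_{b-1}$ has value $-\frac1{b-1}$ on the last two and vanishes elsewhere. This gives the rest of (5).

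At each vertex, the loops through neighbors of smaller rank are the basis paths of length two. Relations (3)--(5) express all other loops in terms of these. In (4) one solves for $\zeta_1^+$ and $\zeta_3^-$, and the determinant is $a+b+1$. So there are no further relations among loops.

\medskip
\emph{Alcoves $U(\mu)$ and $U(\mu')$ with $c(\mu)\neq c(\mu')$.} The neighbors of $L_b$ are among $U_{b-2},U_{b-1},U_b,U_{b+1}$ and $U(1,b-1)$. For interior $\nu$, the neighbors of $L(\nu)$ are $U(\nu)$ and the $U(\nu\pm\epsilon_i)$. So if there is a path, then either $\{\mu,\mu'\}$ occurs in (6), or $\{\mu,\mu'\}=\{\nu\pm\epsilon_i\}$ with $\nu$ interior. In the latter case there is a single path. It has non-zero values at the two alcoves at $\nu$ that touch neither $\mu$ nor $\mu'$, so there is no relation.

For (6) we multiply all values by $h_{U(\mu)}$, which makes them symmetric in $\mu$ and $\mu'$. The four wall cases give
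\[
\begin{array}{l|l}
\text{common facets}&\text{values}\\\hline
U_b,L_b,U_{b-1}&[0,b]=(0,b+1,1),\quad[0,b+1]=(b+1,0,b),\\
&[0,b+2]=(-1,b,0),\quad[1,b]=(1,1,1)\\\hline
U_b&[0,b+1]=[0,b+2]=b+1\\\hline
U_b,L(1,b-1),U_{b-1},L_{b-1}&[0,b+1]=(b+1,0,-1,b-1),\\
&[1,b]=(b+1,1-b,-b,0),\quad[1,b-1]=(0,1,1,1)\\\hline
L_b,L(1,b-1),U_{b-1},U_{b-2}&[0,b]=(b+1,0,1,b-1),\\
&[1,b-1]=(0,b+1,b,1-b),\quad[1,b]=(1,1,1,0).
\end{array}
\]
In the first case with $b=0$, only $U_0$ remains and $[0,0]$ is absent. In the third case with $b=1$, only $U_1,U_0$ remain and $[1,0]$ is absent. In the fourth case with $b=1$, the last facet is absent. In every case the linear dependencies are exactly those stated.

Finally, let $\mu$ and $\mu'$ be interior and adjacent. Let $A$ have vertices $\mu,\mu',\kappa$, and let $B$ and $B'$ be its reflections in $[\mu,\kappa]$ and $[\mu',\kappa]$. The common facets are among these three alcoves and the three for $\kappa'$. Put $\alpha=\alpha_{c(\mu)}(A)$ and $\alpha'=\alpha_{c(\mu')}(A)$, so that $\alpha+\alpha'=1-h_{D(\kappa)}(E)$. If $\kappa$ is interior, then by \eqref{eq:alpha} the values on $(A,B,B')$ are
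\[
[\mu]=(\alpha,\alpha+\alpha',0),\qquad[\mu']=(\alpha',0,\alpha+\alpha'),\qquad[\kappa]=(1,1,1),\qquad[\kappa']=0.
\]
If $\kappa$ is on a wall, then $B$, $B'$ and $[\kappa]$ are absent, and $\alpha+\alpha'=0$. This proves the relation. At least one of the two points, say $\kappa$, is interior. Evaluating at $B'$ and then at $A$ shows that the paths other than $[\mu']$ are independent. So there is no other relation.
\end{proof}

\section{Proof of completeness}\label{sec:complete}

We now work over $\K$. We have to show that $\zz_\Gamma\to\Lambda_\Gamma$ is injective. Any relation among paths involves only a finite saturated set, so we may assume that $\Gamma$ is finite.

\subsection{Singular blocks}

\begin{lemma}\label{lem:sing}
If $\Gamma$ consists of edges, then $\zz_\Gamma\cong\Lambda_\Gamma$.
\end{lemma}

\begin{proof}
Order $\Gamma$ totally, refining the rank. For $E\in\Gamma$ let $S_E$ be the quotient of $\zz_\Gamma e_E$ by the paths that visit an earlier vertex. Filtering $\zz_\Gamma$ by the ideals generated by initial segments, and using reversal of paths, we get $\dim\zz_\Gamma\leq\sum_E(\dim S_E)^2$.

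By Proposition \ref{prop:linear}, the part of $S_E$ of degree at most two has the basis $\pi_{x,E}$, where $x$ runs through the members of the square of $E$ that lie in $\Gamma$. If $S_E$ vanishes in degree three, then the bound above equals $\dim\Lambda_\Gamma$, and we are done.

Let $z$ be opposite to $E$ in the square. We may assume that $z\in\Gamma$. The degree two part of $S_E$ is spanned by $\pa zyE$, where $y$ is any neighbor of $z$ in the square that has smaller rank than $z$. All paths of length two that end elsewhere vanish in $S_E$. So it suffices to prove the following for each neighbor $w\in\Gamma$ of $z$: for some such $y$, the path $\pa wzy$ is a combination of paths $\pa w{z'}y$ with $z'\neq z$.

\emph{Case 1: $\rk w<\rk z$.} Expand $\pa wzy$ in the basis paths. Their middle vertices have rank at most $\max(\rk y,\rk w)<\rk z$.

\emph{Case 2: $\rk w>\rk z$ and $z$ is even.} If the path is non-zero, then $y,z,w$ lie in one square. Its fourth member $z'$ is even, so it lies in $\Gamma$ by Lemma \ref{lem:square}. Since $y$ and $w$ have only one common facet, \eqref{eq:values} gives $\pa wzy=\pm\pa w{z'}y$.

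\emph{Case 3: $\rk w>\rk z$ and $z$ is odd.} Now there are two choices $y_1,y_2$. The edges $z$ and $w$ have at most two common facets. One of them is $z$, which does not lie in $\supp y_i$. If both paths $\pa wz{y_i}$ were non-zero, the other common facet would lie in the supports of the three even edges $y_1,y_2,w$. This contradicts Lemma \ref{lem:square}, so one of the two paths is zero.
\end{proof}

\subsection{Regular blocks}

Let $\Gamma$ consist of alcoves, and put $T=\bigoplus_{x\in\Gamma}\T(x)$. The algebra $\Lambda_\Gamma$ is quasi-hereditary with standard modules $\Hom(\Delta(A),T)$. Indeed, the basis of Proposition \ref{prop:linear} shows that the ideals generated by initial segments of $\Gamma$ form a heredity chain.

A graded projective resolution is \emph{linear} if its $i$th term is generated in degree $i$. By \cite[Theorem 1]{ADL}, a positively graded quasi-hereditary algebra is Koszul if its left and right standard modules have linear resolutions.

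\begin{lemma}\label{lem:reg}
The standard modules of $\Lambda_\Gamma$ have linear resolutions.
\end{lemma}

\begin{proof}
By induction on the rank, $\Delta(A)$ has a finite coresolution by sums of the $\T(x)$ with $x\in\Gamma$. So the minimal tilting coresolution $C_A$ has this property too. Applying $\Hom(-,T)$ to it gives the minimal projective resolution of the standard module. In particular, we may enlarge $\Gamma$ to the set of all alcoves of rank at most some $n\leq2p-2$.

Write $\Lambda=\Lambda_\Gamma$, and identify $\T(x)$ with the right module $e_x\Lambda$. We show by induction on the rank that $C_A$ has a grading in which $C_A^i$ is generated in degree $-i$. This is clear for $A=L(0,0)$. Otherwise $A=E^+$ for an edge $E$ of some type $s$.

Let $\Lambda_s$ be the algebra of the edges of type $s$ and rank at most $n$. By Proposition \ref{prop:arrows}, $\ind$ gives a graded homomorphism $\Lambda_s\to e\Lambda e$, where $e$ is the sum of the $e_{F^+}$ over these edges $F$. On sums $P$ of modules $e_x\Lambda$ with $\rk x<n$, adjunction identifies $\res P$ with $Pe$. Thus $Pe$ is projective, and the counit $\ind\res P\to P$ is the multiplication map
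\[
\Theta P:=Pe\otimes_{\Lambda_s}e\Lambda\longrightarrow P,
\]
which is graded. Let $GP$ be this complex, placed in cohomological degrees $0$ and $1$, with all internal degrees lowered by one. Extend $G$ to complexes by taking total complexes.

By (F4) there is an exact sequence
\[
0\to\Delta(E^+)\to\ind\res\Delta(E^-)\to\Delta(E^-)\to0.
\]
The surjection is the counit up to a scalar, since its hom space is one-dimensional by adjunction. Hence $GC_{E^-}$ is a tilting coresolution of $\Delta(A)$. Removing its contractible summands gives a grading on $C_A$.

Call a complex \emph{good} if it is homotopy equivalent to one whose $i$th term is generated in degrees at least $-i$. Extensions of good complexes are good. We claim that $G(e_x\Lambda)$ is good. If $e_xe=0$, then $e_x\Lambda e$ vanishes in degree zero. So $\Theta(e_x\Lambda)$ is generated in degrees at least one, and the claim follows. If $x=F^+$ with $F$ of type $s$, then $e_x\Lambda e$ is the sum of $e_F\Lambda_s$ and a projective module generated in degrees at least one. The first summand contributes a copy of $e_x\Lambda$ on which the counit is an isomorphism. Cancelling it proves the claim.

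Filtering $C_{E^-}$ by its terms now shows that $GC_{E^-}$ is good. So $C_A^i$ is generated in degrees at least $-i$.

The module $\T(A)$ occurs only once in $GC_{E^-}$, namely in $\Theta(e_{E^-}\Lambda)$. There it is generated by the arrow from $E^+$ to $E^-$, which has degree one. So $C_A^0$ is generated in degree zero. As $\Hom(C_A,T)$ is a minimal resolution over a positively graded algebra, $C_A^i$ is generated in degrees at most $-i$. This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For edges the isomorphism is Lemma \ref{lem:sing}. For alcoves, Lemma \ref{lem:reg} and the anti-automorphism show that $\Lambda_\Gamma$ is Koszul. It is therefore quadratic, and equals $\zz_\Gamma$ by Proposition \ref{prop:linear}. The same proposition gives (Basis).

For (Lift), let $\OO_0$ be $\K$ in case (Q) and $W(\K)$ otherwise. Impose the relations over $\OO_0[t]$, where $t$ is for the moment a variable of degree two. The result is a graded algebra which reduces to $\zz_\Gamma$. By the graded Nakayama lemma it is spanned by the paths $\beta_F$. This remains true over $\OO$, where these paths map to a basis by Proposition \ref{prop:linear}.
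\end{proof}

Taking $\Gamma$ to be a whole block proves Theorem \ref{thm:A}.

\section{Some conclusions}\label{sec:end}

\subsection{The $\SL_3$ analog of the Temperley--Lieb algebra}

Let $V$ be the vector representation. By Schur--Weyl duality \cite{DPS}, $\End(V^{\otimes n})$ is a quotient of the Hecke algebra of the symmetric group $S_n$. In case (A) it is a quotient of $\K S_n$.

\begin{proposition}
Let $\ell>3$ and $n+2<\ell p$. The basic algebra of $\End(V^{\otimes n})$ is the product of the algebras $\zz_\Gamma$, where $\Gamma$ runs through the sets of partitions of $n$ with at most three rows that lie in one block.
\end{proposition}

\begin{proof}
The summands of $V^{\otimes n}$ are the $\T(\lambda)$ for the $\ell$-regular partitions $\lambda$ of $n$ with at most three rows, see \cite[Chapter 4]{Do}. For $\ell>3$ regularity is automatic. So the sets $\Gamma$ are saturated, and Theorem \ref{thm:main} applies.
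\end{proof}

\subsection{A few words about larger weights}

In case (A), tensoring the Frobenius twist of a module with the Steinberg module is fully faithful. It sends $\T(\lambda)$ to $\T(p(\lambda+\rho)-\rho)$, see \cite[II.10.5, II.E.9]{Ja}. So our quivers reappear at every scale $p^r$, as the quivers of \cite{TW} do.

The same fact shows that a bound on the weights is needed in Theorem \ref{thm:A}. Blocks of points have no arrows in range, but for $\lambda+\rho=p\cdot(2,p-1)$ the module $\T(\lambda)$ has two Weyl factors. Thus the description fails at $\langle\lambda+\rho,\theta^\vee\rangle=p^2+p$ at the latest. A quiver with relations for all weights would determine all tilting characters of $\SL_3$ in characteristic $p$. Their expected behavior, see \cite{LW}, is far more intricate than for $\SL_2$.

\section*{Table of notation}

\begin{center}
\begin{tabular}{l|l}
$X,Y,D$ and $L,U$&dominant edges and alcoves, Section 2.1\\
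$E^\pm$, $\alpha_s$&alcoves next to $E$, barycentric coordinates, Section 2.1\\
$\supp x$, $d_x$&supports and degrees, Definition \ref{def:supp}\\
$\OO$, $t$, $\delta_M$&deformation ring, uniformizer, valuations, Section 2.2\\
$\ind$, $\res$&translation functors, Section 2.3\\
$\sigma_x$, $h_z$, $m_F$&signs, heights and values of paths, Section 3.1\\
$\zz_\Gamma$, $\Lambda_\Gamma$&quiver algebra and algebra of morphisms, Section 3.1
\end{tabular}
\end{center}

\end{document}
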